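\documentclass{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,fullpage,hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\Zp}{\mathbb{Z}_p}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fpb}{{\bar{\mathfrak{p}}}}
\newcommand{\sH}{\mathsf{H}}
\newcommand{\sT}{\mathsf{T}}
\newcommand{\Fr}{\mathrm{Fr}}
\newcommand{\ur}{\mathrm{ur}}
\newcommand{\Sel}{\mathrm{Sel}}
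\newcommand{\Col}{\mathrm{Col}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\Hf}{H^1_{\mathrm{f}}}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ta}{Ta}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\cor}{cor}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\len}{length}
\DeclareMathOperator{\Char}{char}
\DeclareMathOperator{\Fitt}{Fitt}

\begin{document}

\title{A short proof of the sharp/flat anticyclotomic divisibility at non-ordinary primes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $f$ be a weight two newform, $p\ge5$ a good non-ordinary prime, and $K$ an imaginary quadratic field over which $f$ has root number $+1$. Burungale, B\"uy\"ukboduk and Lei bounded the sharp/flat Selmer groups of $f$ over the anticyclotomic $\Zp$-extension of $K$ by the sharp/flat $p$-adic $L$-functions. We give a short proof of this bound, for $p$ split or inert in $K$, based on two observations.
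\begin{itemize}
\item[1.] The signed local conditions for Heegner classes follow from the isotropy of the Kummer image and an elementary lemma on quadratic forms.
\item[2.] The Bertolini--Darmon induction can be arranged so that it needs neither multiplicity one, nor Ihara's lemma, nor the freeness of any Selmer group.
\end{itemize}
The hypotheses that $f$ be $p$-isolated and residually ramified are removed along the way.
\end{abstract}

\maketitle

\section{Introduction}

One half of the anticyclotomic main conjecture bounds a Selmer group by a $p$-adic $L$-function. At a non-ordinary prime both objects come in signed pairs, and much of the effort in the existing proofs goes into matching the signs on the two sides. This article shows that the matching is a formal consequence of the norm relations. It also shortens the global part of the argument.

Let $f\in S_2(\Gamma_0(N))$ be a newform and $p\nmid 6N$ a prime. Fix a prime of the Hecke field above $p$, assume that it divides $a_p(f)$, and let $\bar\rho$ be the residual representation there. Let $K$ be an imaginary quadratic field with $(D_K,pN)=1$. Factor $N=N^+N^-$ according to whether the prime factors split or stay inert in $K$. We work under the following hypotheses.
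\begin{itemize}
\item[(\textbf{cp})] The class number of $K$ is prime to $p$.
\item[(\textbf{def})] $N^-$ is square-free and has an odd number of prime factors.
\item[(\textbf{adm})] Some element of $\bar\rho(G_\QQ)$ has eigenvalues $1$ and $\delta$, with $\delta^2\neq1$.
\end{itemize}
Let $K_\infty/K$ be the anticyclotomic $\Zp$-extension, $\Gamma$ its Galois group, $\Lambda$ the Iwasawa algebra and $\iota$ its involution.

For ordinary $p$, the upper bound for the Selmer group over $K_\infty$ is due to Bertolini--Darmon \cite{BD05}, whose method was axiomatized by Howard \cite{Ho}. Darmon--Iovita \cite{DI} and Pollack--Weston \cite{PW} treated split primes with $a_p(f)=0$, using the local conditions of Kobayashi \cite{Ko}. Burungale--B\"uy\"ukboduk--Lei \cite[Theorem 1.1]{BBL} extended the bound to $a_p(f)\ne0$ by means of Sprung's decomposition \cite{Sp12}, and to inert primes by means of the local points of \cite{BKO}. In place of (\textbf{adm}) they assume a condition on the image of $\bar\rho$, together with
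\begin{itemize}
\item[(\textbf{ram})] $\bar\rho$ ramifies at each $q\mid N^+$, and at each $q\mid N^-$ with $q^2\equiv1\bmod p$.
\end{itemize}
When $a_p(f)\neq0$ they also require $f$ to be $p$-isolated. Their hypotheses imply (\textbf{adm}), by Lemma~\ref{lem:adm}. For later developments, including the opposite divisibility, see \cite{BLV,BBL2,LZ}. The first of these concerns elliptic curves, and the $p$-isolated hypothesis is still among those recorded in the introduction of the last.

A topological generator $\gamma$ of $\Gamma$ determines elements $\cL_f^\sharp,\cL_f^\flat\in\Lambda$, and the $p$-adic $L$-functions are $L_p(f,K)^\bullet=\cL_f^\bullet(\cL_f^\bullet)^\iota$. It also determines signed local conditions at a prime $\fp\mid p$, and hence Selmer groups $\Sel_\bullet(K_\infty,A)$. If $p=\fp\fpb$ splits, we carry the condition from $\fp$ to $\fpb$ by complex conjugation. One may instead repeat the construction at $\fpb$ with the same $\gamma$, and we write $\Sel^\gamma_\bullet(K_\infty,A)$ for the resulting group. For inert $p$ the two symbols have the same meaning.

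\begin{theorem}\label{thm:main}
Assume \textup{(\textbf{cp})}, \textup{(\textbf{def})} and \textup{(\textbf{adm})}. If $p$ is inert in $K$, assume that $f$ has rational coefficients, so that $a_p(f)=0$. Then for $\bullet\in\{\sharp,\flat\}$:
\begin{itemize}
\item[i)] $L_p(f,K)^\bullet\in\Char\left(\Sel_\bullet(K_\infty,A)^\vee\right)$;
\item[ii)] $(\cL_f^\bullet)^2\in\Char\left(\Sel^\gamma_\bullet(K_\infty,A)^\vee\right)$.
\end{itemize}
If $a_p(f)=0$, the two Selmer groups are equal.
\end{theorem}

Here the characteristic ideal of a non-torsion module is zero.

\begin{remark}
The two parts are not distinguished in \cite{BBL}. Its main theorem is stated in the form i), while its Euler system argument uses a single $\gamma$ and yields the form ii); see \cite[Theorem 10.2]{BBL}. When $a_p(f)\ne0$, the sharp/flat decomposition need not commute with $\iota$, which is why Sprung \cite{Sp17} modifies it to obtain a functional equation. We therefore prove both inclusions, each for the Selmer group to which it belongs. We do not assert that $\cL_f^\bullet$ and $(\cL_f^\bullet)^\iota$ are associates when $a_p(f)\ne0$. Whenever they are, ii) gives i) for $\Sel_\bullet^\gamma$ as well.
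\end{remark}

The proof is organized as follows.

In \S\ref{sec:L} we observe that Sprung's decomposition passes through left exact functors. This produces signed Heegner classes without the freeness theorems and Selmer complexes of \cite[\S\S7--8]{BBL}.

In \S\ref{sec:col} we show that \emph{every} sequence of local Kummer classes modulo $p^n$ which obeys the three-term norm relation satisfies the signed local conditions. The key is Lemma~\ref{lem:quad}. It replaces the Perrin-Riou maps, Wach modules and Bertolini--Darmon--Prasanna $p$-adic $L$-function of \cite[\S\S5, 6.1, 9]{BBL}. It needs no lift to characteristic zero, and so no $p$-isolated hypothesis. Related orthogonality statements were obtained by other methods in \cite{Kim} and \cite[\S2]{LZ}.

After defining the Selmer groups in \S\ref{sec:sel}, we prove in \S\ref{sec:heeg} the two reciprocity laws of \cite{BD05} for arbitrary eigenforms modulo $p^n$. Multiplicity one is replaced by a version of the theorem of Boston--Lenstra--Ribet \cite{BLR}. Ihara's lemma is unnecessary, because we never ask an eigenform to be primitive. Level raising without multiplicity one appears earlier in the work of Nekov\'a\v{r} \cite{Ne}, who also uses \cite{BLR}, and of Sweeting \cite{Sw}.

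In \S\ref{sec:proof} we run the induction of \cite[\S4]{BD05}, with forms modulo $p^n$ as in \cite{PW}. We apply it to subgroups of one fixed Selmer group, cut out by strict conditions. Thus nothing has to be checked about Heegner classes at $N$ or at the primes added in earlier steps.

From \cite{BBL} we take only the objects that occur in the statement, among them the local points that define the Selmer groups. Beyond Galois duality and standard facts on Galois representations, the inputs are the classical descriptions of Shimura curves recalled in \S\ref{ss:geom} and Raynaud's theorem on finite flat group schemes.

\section{Set-up and notation}

Let $\cA_f/\QQ$ be an abelian variety attached to $f$ on which the integers of the Hecke field act. Let $L$ be the completion of that field at the chosen prime, with ring of integers $\cO$ and uniformizer $\varpi$. Let $T$ be the corresponding summand of the $p$-adic Tate module $\Ta(\cA_f)$, and $\rho$ the action of $G_\QQ$ on it. Fix a perfect alternating pairing $T\times T\to\cO(1)$. Put $\bar T=T/\varpi$ and $A=T\otimes L/\cO$. Then $A\simeq T^*$, where $Z^*=\mathrm{Hom}_{\rm cts}(Z,\mu_{p^\infty})$. We abbreviate $a_q=a_q(f)$ and $a=a_p\in\varpi\cO$.

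By a theorem of Fontaine \cite[Theorem 2.6]{Ed}, $\bar\rho$ is absolutely irreducible, and the image of inertia at $p$ contains an element $g_0$ with eigenvalues $\zeta,\zeta^p$, where $\zeta$ generates $\FF_{p^2}^\times$. In particular $-1\in\bar\rho(G_\QQ)$. Since $K$ ramifies at a prime where $\rho$ does not, $\rho(G_K)=\rho(G_\QQ)$.

Let $K_m$ be the layer of degree $p^m$ in $K_\infty$, and put $G_m=\Gal(K_m/K)$ and $\Lambda=\cO[[\Gamma]]$. Set $\omega_m=\gamma^{p^m}-1$ and $\Phi_m=\omega_m/\omega_{m-1}$. For $1\le n\le\infty$, with $p^\infty=0$, put
\[
\cO_n=\cO/p^n,\qquad T_n=T/p^n,\qquad \Lambda_n=\Lambda/p^n,\qquad \Lambda_{m,n}=\Lambda_n/\omega_m=\cO_n[G_m].
\]
The elements $\omega_m$ and $\Phi_m$ are non-zero-divisors in $\Lambda_n$. We write $\tau$ for complex conjugation.

\subsection{Cohomology}
For a finitely generated $\Lambda$-module $M$, put $T(M)=T\otimes_\cO M$, where $G_K$ acts on $M$ through the inverse of $G_K\to\Gamma$. Shapiro's lemma identifies $H^1(K,T(\Lambda_{m,n}))$ with $H^1(K_m,T_n)$, and similarly for $K_{m,p}=K_m\otimes\QQ_p$. Corestriction and restriction are then induced by the projection $\cor:\Lambda_{m+1,n}\to\Lambda_{m,n}$ and by the map $\res:\Lambda_{m-1,n}\to\Lambda_{m,n}$ of multiplication by $\Phi_m$.

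Let $\Sigma$ be a finite set of primes containing those dividing $Np$, and let $K_\Sigma$ be the maximal extension of $K$ unramified outside $\Sigma$. Put $H_v=H^1(K_v,T(\Lambda))$ for $v\mid p$, and $H_p=\bigoplus_{v\mid p}H_v$.

\begin{lemma}\label{lem:exact}
The functor $M\mapsto H^1(K_\Sigma/K,T(M))$ is left exact. For $v\mid p$, the $\Lambda$-module $H_v$ is free of rank $2[K_v:\QQ_p]$, and $H^1(K_v,T(M))=H_v\otimes_\Lambda M$.
\end{lemma}
\begin{proof}
The element $g_0$ shows that $H^0(K_v,\bar T)=0$, and so $H^2(K_v,\bar T)=0$ by duality. By d\'evissage and passage to the limit, the same holds for every $T(M)$. Hence the global functor is left exact and the local one is exact. The rank is given by the local Euler characteristic formula.
\end{proof}

\subsection{Admissible primes}
Let $n<\infty$. As in \cite{BD05}, a prime $\ell\nmid Np$ is \emph{$n$-admissible} if it is inert in $K$, if $\ell^2\not\equiv1\bmod p$, and if $a_\ell\equiv\pm(\ell+1)\bmod p^n$. Such a prime splits completely in $K_\infty/K$, and $T_n\simeq\cO_n\oplus\cO_n(1)$ over $K_\ell$. Fix a place of $\bar\QQ$ above $\ell$. Let $I_\ell$ be its inertia group and $\Fr$ the Frobenius of $K_\ell$. Then $H^1(I_\ell,T_n)^{\Fr}$ and $H^1_\ur(K_\ell,T_n)$ are free of rank one over $\cO_n$. A choice of bases gives isomorphisms
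\[
\partial_\ell:H^1(K_\ell,T(M))/H^1_\ur(K_\ell,T(M))\xrightarrow{\sim}M,\qquad v_\ell:H^1_\ur(K_\ell,T(M))\xrightarrow{\sim}M,
\]
functorial in the $\Lambda_n$-module $M$. For $M=\Lambda_{m,n}$ and $x\in H^1(K_m,T_n)$ we have
\begin{equation}\label{eq:shapiro}
\partial_\ell(x)=\sum_{\sigma\in G_m}\partial_\ell\left((\sigma x)|_{K_\ell}\right)\sigma^{-1},
\end{equation}
and likewise for $v_\ell$.

\begin{lemma}\label{lem:adm}
The hypotheses \textup{(\textbf{def})} and \textup{(\textbf{ram})} imply \textup{(\textbf{adm})}.
\end{lemma}
\begin{proof}
Pick a prime $q\mid N^-$. As $q$ divides $N$ exactly, inertia at $q$ acts unipotently and a Frobenius lift has eigenvalues $\pm(1,q)$. Since $-1$ lies in the image, we are done if $q^2\not\equiv1\bmod p$. Otherwise the irreducible group $\bar\rho(G_\QQ)$ has order divisible by $p$. By Dickson's classification, after conjugation it lies between $\mathrm{SL}_2(\FF)$ and $\bar\FF_p^\times\GL_2(\FF)$ for some finite field $\FF$. The trace of $g_0$ lies in $\FF_p^\times$, so $g_0\in\GL_2(\FF)$. Its determinant generates $\FF_p^\times$. The image therefore contains $\GL_2(\FF_p)$, and in particular $\mathrm{diag}(1,2)$.
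\end{proof}

From now on the hypotheses of Theorem~\ref{thm:main} are in force. The next lemma is a version of \cite[Theorem 3.2]{BD05}.

\begin{lemma}\label{lem:cheb}
Let $W$ be the extension of scalars of $\bar T$ to a finite field. Every non-zero $y\in H^1(K,W)$ has non-zero localization at infinitely many $n$-admissible primes.
\end{lemma}
\begin{proof}
The kernel of localization at an inert prime is $\tau$-stable, so we may assume that $\tau y=\epsilon y$ with $\epsilon=\pm1$. Take lifts of suitable elements of $\bar\rho(G_\QQ)$ and raise them to a large power of $p$. This gives an element of $G_K$ acting as $-1$ on $T_n$. It also gives $g\in G_\QQ\setminus G_K$ acting on $T_n$ with eigenvalues $\epsilon,\epsilon\delta$, where $\delta^2-1$ is a unit.

Let $F=K(T_n)$. The scalar $-1$ forces $H^1(F/K,W)=0$. So $y(G_F)$ is non-zero, and it spans $W$ by irreducibility. For $s\in G_F$ we have
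\[
y\left((sg)^2\right)=(1+\epsilon g)y(s)+y(g^2).
\]
On the line $W/(g^2-1)W$ the operator $1+\epsilon g$ acts as $2$. Hence for some $s$ the left side is non-zero in this line. Choose a finite Galois extension of $\QQ$ which contains $F$ and trivializes $y$. Almost all primes with Frobenius $sg$ in this extension have the required properties.
\end{proof}

\section{$p$-adic $L$-functions}\label{sec:L}

\subsection{The sharp/flat decomposition}
Define $r_m\in\Lambda^2$ by
\begin{equation}\label{eq:r}
r_0=(1,0),\qquad r_1=(a,1),\qquad r_{m+1}=a\,r_m-\Phi_m r_{m-1}.
\end{equation}
Let $\sH(M)$ denote one of $M$, $H^1(K_p,T(M))$ and $H^1(K_\Sigma/K,T(M))$. A \emph{$Q$-sequence} is a family $x=(x_m)_{m\ge0}$ with $x_m\in\sH(\Lambda_{m,n})$ and
\begin{equation}\label{eq:Q}
\cor x_{m+1}=a\,x_m-\res x_{m-1}\qquad(m\ge1).
\end{equation}

\begin{proposition}\label{prop:sprung}
For each $Q$-sequence $x$ there is a unique pair $\mathbf x=(x^\sharp,x^\flat)\in\sH(\Lambda_n)^2$ such that $r_m\cdot\mathbf x$ maps to $x_m$ for all $m$.
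\end{proposition}
\begin{proof}
For $j\ge1$, let $Q_j\subset\bigoplus_{m\le j}\Lambda_{m,n}$ be the kernel of the linear map expressing \eqref{eq:Q} for $1\le m<j$. Define $e_j:\Lambda_n^2\to Q_j$ by $u\mapsto(r_m\cdot u)_m$.

This map is onto. Indeed, given $x\in Q_j$, lift $x_j$ and $x_{j-1}$ arbitrarily to $\Lambda_n$. Once lifts $\tilde x_{m+1}$ and $\tilde x_m$ are chosen, \eqref{eq:Q} says that $a\tilde x_m-\tilde x_{m+1}=\Phi_m\tilde x_{m-1}$ for some lift $\tilde x_{m-1}$. The lifts so obtained obey the recursion \eqref{eq:r}, and hence $x=e_j(\tilde x_0,\tilde x_1-a\tilde x_0)$.

If $u$ lies in every $\ker e_j$, write $r_m\cdot u=\omega_m\alpha_m$. Then $\alpha_{m-1}=a\alpha_m-\Phi_{m+1}\alpha_{m+1}$. By Nakayama's lemma the ideal generated by the $\alpha_m$ is zero, so $u=0$.

By compactness, $\Lambda_n^2=\varprojlim Q_j$. The functor $\sH$ commutes with this limit, and it commutes with kernels by Lemma~\ref{lem:exact}. Thus $\sH(\Lambda_n)^2=\varprojlim\sH(Q_j)$ is the module of $Q$-sequences.
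\end{proof}

The rows of the Sprung matrix of \cite[Definition 3.3]{BBL} are $r_m$ and $-\Phi_mr_{m-1}$, so this is the decomposition used there. By uniqueness it commutes with localization at $p$, with $\partial_\ell$ and with $v_\ell$.

\subsection{Theta elements}
Let $S$ be a square-free product of inert primes not dividing $Np$. We call $S$ \emph{even} or \emph{odd} according to its number of prime factors. Let $B\supset K$ be the quaternion algebra of discriminant $N^-S$, and $\mathcal R$ an Eichler order of level $N^+$. For even $S$, let $X_S$ be the finite set $B^\times\backslash\hat B^\times/\hat{\mathcal R}^\times$. For odd $S$, let $X_S/\QQ$ be the Shimura curve of level $\hat{\mathcal R}^\times$, and $J_S$ its Jacobian. In both cases there are Hecke correspondences $\sT_q$ for $q\nmid NS$, and each $b\in\hat B^\times$ defines a CM point $[b]\in X_S$.

A \emph{tower} on $X_S$ is a sequence $(b_m)_{m\ge0}$ in $\hat B^\times$ such that the $b_m$ agree away from $p$, their components at $p$ trace a path in the Bruhat--Tits tree, and the order $K\cap b_m\hat{\mathcal R}b_m^{-1}$ has conductor $p^m$. Let $K[p^m]$ be the ring class field and $\cG_m=\Gal(K[p^m]/K)$. If $t\in\hat K^\times$ has Artin symbol $\sigma\in\cG_m$, put $x_m^\sigma=[tb_m]$. For $m\ge1$ these points satisfy the norm relation \cite[\S2.4]{BD96}
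\begin{equation}\label{eq:norm}
\sum_{\cG_{m+1}\ni\sigma'\mapsto\sigma}x_{m+1}^{\sigma'}=\sT_p\,x_m^\sigma-x_{m-1}^\sigma .
\end{equation}

\begin{defn}
For even $S$, an \emph{eigenform} is any function $h:X_S\to\cO_n$ with $h\circ\sT_q=a_qh$ for all $q\nmid NS$. It is allowed to be divisible by $\varpi$. Given a tower on $X_S$, put
\[
\cL_{h,m}=\sum_{\sigma\in\cG_{m+1}}h(x_{m+1}^\sigma)\,\sigma^{-1}|_{K_m}\in\Lambda_{m,n}.
\]
\end{defn}

By (\textbf{cp}) we have $\cG_{m+1}=\cG_1\times G_m$, so \eqref{eq:norm} makes $(\cL_{h,m})_m$ a $Q$-sequence. Let $\cL_h^\sharp,\cL_h^\flat\in\Lambda_n$ be its components. The Jacquet--Langlands transfer of $f$ is an eigenform $X_1\to\cO$, which we scale to be non-zero modulo $\varpi$. It yields the elements $\cL_f^\bullet$ of the introduction.

Our proof applies to any tower. The normalization of the Artin map is then immaterial: if $j\in B^\times$ induces conjugation on $K$, then $(jb_m)$ is a tower and $[tjb_m]=[t^{-1}b_m]$.

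\section{$Q$-systems and Coleman maps}\label{sec:col}

\subsection{A lemma on quadratic forms}

\begin{lemma}\label{lem:quad}
Let $1\le n\le\infty$, and let $q$ be a quadratic form on $\Lambda_n^2$ with $q(r_m)\in\omega_m\Lambda_n$ for all $m\ge0$. Then $q(u_1,u_2)=c\,u_1u_2$ for some $c\in\Lambda_n$ with $ac=0$.
\end{lemma}
\begin{proof}
Put $b(u,u')=q(u+u')-q(u)-q(u')$. For $m\ge1$, the recursion \eqref{eq:r} gives
\begin{align*}
q(r_{m+1})&=a^2q(r_m)-a\Phi_m\,b(r_m,r_{m-1})+\Phi_m^2\,q(r_{m-1}),\\
b(r_{m+1},r_m)&=2a\,q(r_m)-\Phi_m\,b(r_m,r_{m-1}).
\end{align*}
Write $q(r_m)=\omega_m\alpha_m$. The first identity shows that $a\,b(r_m,r_{m-1})=\omega_{m-1}\beta_m$ for some $\beta_m$. Multiply the second identity by $a$, and cancel $\omega_m$ from both. We obtain
\[
\Phi_{m+1}\alpha_{m+1}=a^2\alpha_m-\beta_m+\Phi_m\alpha_{m-1},\qquad \beta_{m+1}=2a^2\alpha_m-\beta_m .
\]
Suppose that all $\alpha_m$ and $\beta_m$ lie in $\varpi^j\Lambda_n\neq0$. Pass to $\varpi^j\Lambda_n/\varpi^{j+1}\Lambda_n\simeq(\cO/\varpi)[[\gamma-1]]$, on which $a$ acts as zero and $\Phi_m$ acts as $(\gamma-1)^{p^m-p^{m-1}}$. There
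\[
\pm\beta_1=\beta_m=\Phi_m\alpha_{m-1}-\Phi_{m+1}\alpha_{m+1}.
\]
The right side tends to zero with $m$, so all $\beta_m$ vanish in this quotient. It follows that $\alpha_{m-1}$ is a multiple of $(\gamma-1)\alpha_{m+1}$ for every $m$, so all $\alpha_m$ vanish there too. By induction on $j$, all $\alpha_m$ and $\beta_m$ are zero in $\Lambda_n$.

In particular $q(r_0)=q(r_1)=a\,b(r_1,r_0)=0$. As $(1,0)=r_0$ and $(0,1)=r_1-ar_0$, the lemma follows with $c=b(r_1,r_0)$.
\end{proof}

\subsection{The signed local conditions}
Call a $Q$-sequence $x_m\in H^1(K_{m,p},T_n)$ \emph{finite} if each $x_m$ lies in the image of the Bloch--Kato subgroup $\Hf(K_{m,p},T)$. Let $\langle\,,\rangle$ be the sum of the Tate pairings at the primes of $K_m$ above $p$. It is symmetric, and $\Hf$ is isotropic for it. Put
\[
P_m(z,y)=\sum_{\sigma\in G_m}\langle\sigma^{-1}z,y\rangle\,\sigma .
\]
This is $\Lambda$-linear in $z$ and $\iota$-linear in $y$.

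Let $d$ be a finite $Q$-sequence with $n=\infty$. For $z\in H_p$, the elements $P_m(z,d_m)$ form a $Q$-sequence, because $\res$ and $\cor$ are adjoint. Its components define a $\Lambda$-linear map
\[
\Col_d=(\Col_d^\sharp,\Col_d^\flat):H_p\longrightarrow\Lambda^2,\qquad r_m\cdot\Col_d(z)\equiv P_m(z,d_m)\bmod\omega_m .
\]
By Lemma~\ref{lem:exact}, it induces maps $H^1(K_p,T(M))\to M^2$, functorial in $M$.

\begin{proposition}\label{prop:local}
Let $x$ be a finite $Q$-sequence with coefficients in $T_n$. Then $\Col_d^\bullet(x^\bullet)=0$ for $\bullet\in\{\sharp,\flat\}$. If $n=\infty$ and $a\ne0$, then $u\cdot\Col_d(u\cdot\mathbf x)=0$ for all $u\in\Lambda^2$.
\end{proposition}
\begin{proof}
The quadratic form $q(u)=u\cdot\Col_d(u\cdot\mathbf x)$ satisfies $q(r_m)\equiv P_m(x_m,d_m)=0\bmod\omega_m$. Now apply Lemma~\ref{lem:quad}.
\end{proof}

\begin{defn}
A \emph{primitive pair} consists of finite $Q$-sequences $d,d'$ with $n=\infty$, such that both $(d_0,d_0')$ and $(\cor d_1,\cor d_1')$ are $\cO$-bases of $\Hf(K_p,T)$. Given such a pair, put
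\[
\Col^\bullet=(\Col_d^\bullet,\Col_{d'}^\bullet):H_p\longrightarrow\Lambda^2,\qquad H^\bullet=\ker\Col^\bullet .
\]
\end{defn}

This is the definition of \cite[\S4.1]{BBL}, written semi-locally. For split $p$, the sequences $d$ and $d'$ are the primitive $Q$-systems chosen there at $\fp$ and $\fpb$, and $H^\bullet=H_\fp^\bullet\oplus H_\fpb^\bullet$. For inert $p$, the sequence $d$ is that of \cite[Theorem 5.5]{BKO} and $d'=\alpha d$, where $\End_{G_{K_p}}(T)=\cO_{K_p}=\Zp[\alpha]$. Every $G_{K_p}$-equivariant pairing $T\times T\to\Zp(1)$ differs from ours by such an endomorphism. Hence, up to a change of basis, $\Col_d^\bullet$ and $\Col_{d'}^\bullet$ are the two coordinates of the $\cO_{K_p}[[\Gamma]]$-valued Coleman map of loc.\ cit.

\begin{corollary}\label{cor:local}
The map $\Col^\bullet$ is onto, and $H^\bullet=\Lambda d^\bullet\oplus\Lambda d'^\bullet$. Consequently $H^\bullet$ is the set of all $x^\bullet$, for $x$ a finite $Q$-sequence with $n=\infty$, and it does not depend on the primitive pair.
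\end{corollary}
\begin{proof}
Reduce modulo the maximal ideal of $\Lambda$, so that $H_p$ becomes $H^1(K_p,\bar T)$. The pair $(d^\bullet,d'^\bullet)$ becomes $(d_0,d_0')$ if $\bullet=\sharp$ and $(\cor d_1,\cor d_1')$ if $\bullet=\flat$. The map $\Col^\bullet$ becomes the pairing with these two classes. They are linearly independent, since $\Hf(K_p,T)$ is saturated. So $\Col^\bullet$ is onto, and $H^\bullet$ is a free summand of rank two. It contains $d^\bullet$ and $d'^\bullet$ by Proposition~\ref{prop:local}, and they generate it by Nakayama's lemma. The last assertion follows from Proposition~\ref{prop:local} as well.
\end{proof}

\section{Selmer groups}\label{sec:sel}

Let $\Sigma_0$ be the set of primes dividing $Np$. For a submodule $\cF\subset H_p$, let
\[
\Sel_\cF\subset H^1(K_{\Sigma_0}/K_\infty,A)=H^1(K_{\Sigma_0}/K,T(\Lambda)^*)
\]
consist of the classes that are trivial at all $v\mid N$ and annihilate $\cF$ at $p$. Away from $p$ these are the Bloch--Kato conditions: $\Hf(K_{m,w},A)=0$ for $w\nmid p$, and $H^1_\ur(K_{m,w},A)=0$ for $w\nmid Np$. Let $\cX_\cF$ be the Pontryagin dual of $\Sel_\cF$. It is a finitely generated $\Lambda$-module, for the action that makes the duality map $H_p\to\cX_\cF$ linear.

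\begin{defn}
We put $\Sel_\bullet^\gamma(K_\infty,A)=\Sel_{H^\bullet}$. We put $\Sel_\bullet(K_\infty,A)=\Sel_\cF$, where $\cF=H^\bullet$ if $p$ is inert and $\cF=H_\fp^\bullet\oplus\tau H_\fp^\bullet$ if $p$ splits.
\end{defn}

Fix $\bullet$ and write $\cX=\cX_{H^\bullet}$. As in \cite{BD05,MR}, we study $\cX$ through its specializations. Let $\chi:\Gamma\to\bar L^\times$ be a continuous character. Let $R$ be the ring of integers of $L(\chi(\gamma))$, viewed as a $\Lambda$-algebra through $\chi$, and let $\pi$ be a uniformizer. Lengths and valuations are taken over $R$. Put $W_r=T(R/\pi^r)$. Let
\[
Y_r\subset H^1(K_{\Sigma_0}/K,W_r^*)
\]
consist of the classes that are trivial at all $v\mid N$ and annihilate the kernel of $\Col^\bullet$ on $H^1(K_p,W_r)$.

\begin{lemma}\label{lem:control}
There is a finite $\Lambda$-module $E$ such that, for all but finitely many $\chi$,
\[
\len(\cX\otimes_\Lambda R)\le\sup_r\len Y_r+\len(E\otimes_\Lambda R).
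\]
\end{lemma}
\begin{proof}
A subscript $R$ will denote $\otimes_\cO R$. Put $\xi=\gamma-\chi(\gamma)\in\Lambda_R$, and consider the exact sequence
\[
0\longrightarrow T(R)^*\longrightarrow T(\Lambda_R)^*\xrightarrow{\ \xi\ }T(\Lambda_R)^*\longrightarrow0 .
\]
There are no $G_K$-invariants, so the sequence identifies $(\cX\otimes_\Lambda R)^\vee=(\cX_R)^\vee[\xi]$ with a submodule $Z$ of $H^1(K_{\Sigma_0}/K,T(R)^*)$. Localization at $N$ maps $Z$ into $\bigoplus_{v\mid N}H^0(K_v,T(\Lambda_R)^*)/\xi$. This group is dual to $M_R[\xi]$, where $M=\bigoplus_{v\mid N}T(\Lambda)_{G_{K_v}}$.

Since $\Col^\bullet$ is a split surjection, its kernel on $H^1(K_p,W_r)$ is the image of $H^\bullet_R$. Moreover $T(R)^*=\varinjlim W_r^*$. So the classes of $Z$ that vanish at $N$ lie in $\varinjlim Y_r$.

Let $E$ be the largest finite submodule of $M$. For all but finitely many $\chi$, the kernel of $\Lambda\to R$ is not an associated prime of $M/E$, and then $\xi$ is injective on $(M/E)_R$. In that case $M_R[\xi]=E_R[\xi]$, which has the same length as $E_R/\xi=E\otimes_\Lambda R$.
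\end{proof}

\section{Heegner classes and reciprocity laws}\label{sec:heeg}

\subsection{Shimura curves}\label{ss:geom}
We use the following classical facts, none of which involves $f$. They come from the theory of complex multiplication and the theorems of Eichler--Shimura, \v{C}erednik--Drinfeld and Raynaud. Accounts can be found in \cite[\S\S5, 6, 8, 9]{BD05}, \cite[\S1]{Ne} and \cite[\S3]{Zh}, and for component groups in the appendix to \cite{BD97}. Below, $\ell\nmid NSp$ is a prime inert in $K$, and Hecke equivariance refers to the $\sT_q$ with $q\nmid NS\ell$.

\begin{itemize}
\item[(\textbf{G1})] Let $S$ be odd. The curve $X_S$ has good reduction outside $NS$. For $q\nmid NSp$ we have $\Fr_q^2-\sT_q\Fr_q+q=0$ on $\Ta(J_S)$. The points of a tower satisfy $x_m^\sigma=\sigma(x_m^1)\in X_S(K[p^m])$.

\item[(\textbf{G2})] Let $S$ be odd. The supersingular points of $X_S$ modulo $\ell$ are rational over $\FF_{\ell^2}$, and are in Hecke-equivariant bijection with $X_{S\ell}$. Under this bijection, the points of a tower on $X_S$ reduce to the points, with the same indices, of a tower on $X_{S\ell}$.

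\item[(\textbf{G3})] Let $S$ be even. Then $J_{S\ell}$ has split toric reduction over $K_\ell$, and the components of the special fibre of $X_{S\ell}$ are indexed by $X_S\times\{0,1\}$. CM points of conductor prime to $\ell$ are $K_\ell$-rational and reduce to smooth points. This defines a Hecke-equivariant map $\mathrm{sp}$ from such points to $X_S\times\{0,1\}$. For each tower $(x_m^\sigma)$ on $X_S$ there is a tower $(y_m^\sigma)$ on $X_{S\ell}$ with $\mathrm{sp}(y_m^\sigma)=(x_m^\sigma,0)$.

\item[(\textbf{G4})] In the setting of (\textbf{G3}), let $\Pi$ be the $p$-part of the component group of $J_{S\ell}$ over $K_\ell$. As a Hecke module, it is the quotient of the degree zero part of $\Zp[X_S\times\{0,1\}]$ by the Laplacian relations
\[
(\ell+1)(x,i)-(\sT_\ell x,1-i).
\]
A degree zero divisor $D$ supported on CM points as above has class $\mathrm{sp}(D)$ in $\Pi$. (The weights of the dual graph do not appear, because they are prime to $p\ge5$.)
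\end{itemize}

\subsection{Level raising}
For the rest of this section, $n$ is finite. The following lemma is the theorem of \cite{BLR} with coefficients in $\cO_n$.

\begin{lemma}\label{lem:BLR}
Let $U$ be a finite $\cO_n[G_\QQ]$-module on which $g^2-\tr\rho(g)\,g+\det\rho(g)=0$ for all $g\in G_\QQ$. Then $U\simeq T_n\otimes_{\cO_n}M$ for an $\cO_n$-module $M$ with trivial action.
\end{lemma}
\begin{proof}
Let $C$ be the quotient of the group algebra $\cO_n[G_\QQ]$ by these relations. The rule $g^\dagger=\det\rho(g)g^{-1}$ defines an anti-involution of $C$, and $x+x^\dagger=\tr\rho(x)$ for all $x\in C$. The map $\rho:C\to\End(T_n)$ is onto, because $\bar\rho$ is absolutely irreducible. By Morita equivalence it suffices to show that it is injective.

Let $\rho(x)=0$. For every $y$ we have $xy=-(xy)^\dagger=y^\dagger x$. Hence $xyz=z^\dagger y^\dagger x=z^\dagger xy=xzy$ for all $y,z$. Choose $y,z$ so that $w=yz-zy$ has image $\mathrm{diag}(1,-1)$. Then $w^\dagger=-w$, so $2w^2=\tr\rho(w^2)=2$. Thus $x=xw^2=0$.
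\end{proof}

Fix a prime $q_0\nmid Np$ with $\bar\rho(\Fr_{q_0})=-1$. It is not admissible, and $a_{q_0}-q_0-1\equiv-4$ is a unit. Let $S$ be an odd product of $n$-admissible primes. Let $\psi:\Ta(J_S)\to T_n$ be a Galois-equivariant map with $\psi\circ\sT_q=a_q\psi$ for all $q\nmid NS$. For a divisor $D$ on $X_S$ rational over a field $k$, put
\[
c_\psi(D)=(a_{q_0}-q_0-1)^{-1}\,\psi_*\,\mathrm{Kum}\left((\sT_{q_0}-q_0-1)D\right)\in H^1(k,T_n),
\]
where $\mathrm{Kum}$ is the Kummer map of $J_S$. Then $c_\psi(\sT_qD)=a_qc_\psi(D)$. The same definition applies to the fibres of $X_S$ at primes not dividing $NSpq_0$, compatibly with reduction.

\begin{proposition}\label{prop:raise}
Let $S$ be an even product of $n$-admissible primes, $h:X_S\to\cO_n$ an eigenform, and $\ell\nmid S$ an $n$-admissible prime. There is a map $\psi:\Ta(J_{S\ell})\to T_n$ as above such that $\partial_\ell c_\psi(y)=h(x)$ for every CM point $y$ with $\mathrm{sp}(y)=(x,0)$.
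\end{proposition}
\begin{proof}
Write $J=J_{S\ell}$. For a Hecke module $Z$ over $\Zp$, let $Z_\cI$ be the quotient of $Z\otimes\cO_n$ by the images of the operators $\sT_q-a_q$ with $q\nmid NS\ell$. Put $U=\Ta(J)_\cI$. By (\textbf{G1}) and Chebotarev's theorem, Lemma~\ref{lem:BLR} applies. So $U=T_n\otimes M$, and our chosen basis identifies $H^1(I_\ell,U)^{\Fr}$ with $M$.

We compute the same group geometrically. Over $K_\ell$, the variety $J$ is the rigid quotient of a split torus by a lattice $\Omega$, and its component group is the cokernel of the valuation map on $\Omega$. The $I_\ell$-cohomology of the resulting filtration on $\Ta(J)$ gives an exact sequence of Hecke modules
\[
0\longrightarrow\Pi\longrightarrow H^1(I_\ell,\Ta(J))\longrightarrow\Omega\otimes\Zp(-1)\longrightarrow0 .
\]
Here the Kummer class of a point of $J(K_\ell)$ is its image in $\Pi$. The element $\Fr$ acts on the outer terms by $1$ and $\ell^{-2}$, which are distinct modulo $p$, so it splits the sequence. As $H^1(I_\ell,-)$ is right exact, we conclude that
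\[
\Pi_\cI=H^1(I_\ell,U)^{\Fr}=M .
\]

Let $a_\ell\equiv\epsilon(\ell+1)\bmod p^n$ with $\epsilon=\pm1$. The function $(x,i)\mapsto\epsilon^ih(x)$ kills the Laplacian relations and has $\sT_q$-eigenvalues $a_q$. By (\textbf{G4}) it defines a linear map $\phi:M=\Pi_\cI\to\cO_n$. Let $\psi$ be the composite of $\Ta(J)\to U$ with $1\otimes\phi:U\to T_n$. Then $\partial_\ell\psi_*\mathrm{Kum}(D)=\phi(\mathrm{sp}\,D)$ for $D$ as in (\textbf{G4}). Taking $D=(\sT_{q_0}-q_0-1)y$ proves the claim.
\end{proof}

\subsection{The signed classes}

\begin{theorem}\label{thm:ES}
Let $S$, $h$ and $\ell$ be as in Proposition~\ref{prop:raise}, and fix a tower on $X_S$. There is a class $\kappa(\ell)^\bullet\in H^1(K,T(\Lambda_n))$, unramified outside $NSp\ell$, with the following properties.
\begin{itemize}
\item[i)] $\Col^\bullet(\kappa(\ell)^\bullet)=0$.
\item[ii)] $\partial_\ell\,\kappa(\ell)^\bullet=\cL_h^\bullet$.
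\item[iii)] For each $n$-admissible $\ell'\nmid S\ell$, there are an eigenform $h':X_{S\ell\ell'}\to\cO_n$ and a tower on $X_{S\ell\ell'}$ such that $v_{\ell'}\,\kappa(\ell)^\bullet=\cL_{h'}^\bullet$.
\end{itemize}
\end{theorem}
\begin{proof}
Take $\psi$ from Proposition~\ref{prop:raise} and the tower $(y_m^\sigma)$ from (\textbf{G3}). Put
\[
\kappa_m=\cor_{K[p^{m+1}]/K_m}c_\psi(y_{m+1}^1)\in H^1(K_m,T_n).
\]
By (\textbf{G1}) and \eqref{eq:norm}, these classes are unramified outside $NSp\ell$ and form a $Q$-sequence. Let $\kappa(\ell)^\bullet$ be its component given by Proposition~\ref{prop:sprung}.

i) By Proposition~\ref{prop:local}, it suffices to show that the localization of $(\kappa_m)$ at $p$ is finite. We use flat cohomology, following Nekov\'a\v{r} (cf.\ \cite[\S6.2]{BBL}). Both $J_{S\ell}$ and $\cA_f$ have good reduction at $p$. As $p>2$, the map $J_{S\ell}[p^n]\to T_n\subset\cA_f[p^n]$ induced by $\psi$ extends to the finite flat models over $\Zp$, by \cite[Corollaire 3.3.6]{Ra}. For any finite extension $k/\QQ_p$, it therefore respects the subgroups $H^1_{\rm fppf}(\cO_k,-)$. By Lang's theorem these subgroups are the Kummer images.

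ii) By \eqref{eq:shapiro}, (\textbf{G1}) and Proposition~\ref{prop:raise},
\[
\partial_\ell\kappa_m=\sum_{\sigma\in\cG_{m+1}}\partial_\ell c_\psi(y_{m+1}^\sigma)\,\sigma^{-1}|_{K_m}=\cL_{h,m}.
\]
Now take $\bullet$-components.

iii) By (\textbf{G2}), each $z\in X_{S\ell\ell'}$ is a point of $X_{S\ell}$ over the residue field $k$ of $K_{\ell'}$. So $c_\psi(z)$ lies in $H^1(k,T_n)=H^1_\ur(K_{\ell'},T_n)$. Define $h'(z)=v_{\ell'}c_\psi(z)$. This is an eigenform, because $c_\psi\circ\sT_q=a_qc_\psi$. Take the tower obtained by reducing $(y_m^\sigma)$ modulo $\ell'$. The computation in ii) then gives $v_{\ell'}\kappa_m=\cL_{h',m}$.
\end{proof}

\section{Proof of the main result}\label{sec:proof}

\subsection{The induction}
We keep the notation of \S\ref{sec:sel}.

\begin{proposition}\label{prop:bound}
For all $\chi$ and $r\ge1$, we have $\len Y_r\le2\ord\chi(\cL_f^\bullet)$.
\end{proposition}
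\begin{proof}
We may assume that $t_f=\ord\chi(\cL_f^\bullet)$ is finite. Put $n=r+t_f$, so that $\chi$ induces a map $\Lambda_n\to R/\pi^n$. In this proof, admissible means $n$-admissible. Let $Y(S)\subset Y_r$ be the submodule of classes that are trivial at the primes dividing $S$. We prove the following assertion by induction on $t$. The case $S=1$, $h=f$ is the proposition.

\smallskip
\emph{Let $S$ be an even product of admissible primes and $h:X_S\to\cO_n$ an eigenform. Suppose that, for some tower, $\chi(\cL_h^\bullet)\in R/\pi^n$ has valuation $t\le t_f$. Then $\len Y(S)\le2t$.}
\smallskip

Assume that $Y(S)\neq0$. A non-zero class of $Y(S)$ killed by $\pi$ comes from $H^1(K,W_1^*)$. Both $W_1$ and $W_1^*$ are isomorphic to $\bar T\otimes R/\pi$, so Lemma~\ref{lem:cheb} applies to them. For admissible $\ell$, the map $H^1_\ur(K_\ell,W_1^*)\to H^1_\ur(K_\ell,W_r^*)$ is dual to $R/\pi^r\to R/\pi$ and is thus injective. Hence
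\begin{equation}\label{eq:nonzero}
Y(S\ell)\ne Y(S)\quad\text{for some admissible }\ell\nmid S.
\end{equation}

For each admissible $\ell\nmid S$, let $\kappa_\ell\in H^1(K,W_n)$ be the image of the class of Theorem~\ref{thm:ES}. Let $e\le n$ be the largest integer such that every $\kappa_\ell$ vanishes in $H^1(K,W_e)$. Since $\partial_\ell\kappa_\ell$ has valuation $t<n$, we have $e\le t$. Each $\kappa_\ell$ is the image of a class $\kappa'_\ell\in H^1(K,W_{n-e})$ under the injection $\pi^e:R/\pi^{n-e}\to R/\pi^n$. By functoriality, $\kappa_\ell'$ is unramified outside $NSp\ell$, it is killed by $\Col^\bullet$, and $\partial_\ell\kappa'_\ell$ has valuation $t-e$.

As $n-e\ge r$, we may pair the $R$-multiples of $\kappa'_\ell$ with any $y\in Y(S)$. The local pairings vanish at the primes dividing $NS$, where $y$ is trivial. They vanish at $p$ by the definition of $Y_r$. They vanish at all other primes except $\ell$, since both classes are unramified there. By global reciprocity they vanish at $\ell$ as well. So the localization of $y$ at $\ell$ lies in the dual of $R/(\pi^r,\pi^{t-e})$, and
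\begin{equation}\label{eq:step}
\len\left(Y(S)/Y(S\ell)\right)\le t-e\quad\text{for every admissible }\ell\nmid S.
\end{equation}
Comparison with \eqref{eq:nonzero} shows that $e<t$. In particular the case $t=0$ is settled.

By the maximality of $e$, some $\kappa'_{\ell_1}$ has non-zero image in $H^1(K,W_1)$. By Lemma~\ref{lem:cheb}, there is an admissible $\ell_2\nmid S\ell_1$ such that $v_{\ell_2}\kappa'_{\ell_1}$ is a unit. Theorem~\ref{thm:ES} iii) provides an eigenform $h'$ on $X_{S\ell_1\ell_2}$ for which $\chi(\cL_{h'}^\bullet)=v_{\ell_2}\kappa_{\ell_1}$ has valuation $e$. The induction hypothesis gives $\len Y(S\ell_1\ell_2)\le2e$. Applying \eqref{eq:step} to $\ell_1$ and $\ell_2$, we obtain
\[
\len Y(S)\le2(t-e)+2e=2t.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main} ii)]
Let $c$ generate $\Char(\cX)$. Let $E$ be as in Lemma~\ref{lem:control}, and let $j\in\Fitt_\Lambda(E)$. Fitting ideals commute with base change, and $\Fitt_\Lambda(\cX)\subset(c)$. So for all but finitely many $\chi$, Lemma~\ref{lem:control} and Proposition~\ref{prop:bound} give
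\[
\ord\chi(c)\le\len(\cX\otimes_\Lambda R)\le\ord\chi\left(j\,(\cL_f^\bullet)^2\right).
\]
Let $\chi(\gamma)-1$ approach each zero of $c$, and then the boundary of the open unit disc. By Weierstrass preparation, it follows that $c$ divides $j(\cL_f^\bullet)^2$. As $E$ is finite, we may take for $j$ a power of $\varpi$, and also a power of $\gamma-1$. Hence $c$ divides $(\cL_f^\bullet)^2$.
\end{proof}

\subsection{Complex conjugation}
Part i) of Theorem~\ref{thm:main} is trivial if $\cL_f^\bullet=0$. Otherwise $\cX$ is torsion by ii). The rest of the theorem then follows from ii), unique factorization in $\Lambda$, and the next proposition.

\begin{proposition}
If $a=0$, then $\Sel_\bullet(K_\infty,A)=\Sel_\bullet^\gamma(K_\infty,A)$. In general, if $\cX$ is torsion, then
\[
\Char\left(\Sel_\bullet(K_\infty,A)^\vee\right)^2=\Char(\cX)\,\Char(\cX)^\iota .
\]
\end{proposition}
\begin{proof}
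The involution $\tau$ acts $\iota$-linearly on cohomology, and it preserves $\Hf$ and the Tate pairing. Hence $\cX_{\tau\cF}\simeq\cX_\cF^\iota$.

The notion of a $Q$-sequence does not depend on $\gamma$. Let $x^\circ$ be the $\bullet$-component of $x$ computed with $\gamma^{-1}$, that is, with $r_m^\iota$ in place of $r_m$. Then $\tau(x^\bullet)=(\tau x)^\circ$. Apply Proposition~\ref{prop:sprung} for $\gamma^{-1}$ to the two coordinates of $(r_m)_m$. This gives a unique matrix $\Theta\in M_2(\Lambda)$ with $r_m\equiv r_m^\iota\Theta\bmod\omega_m$ for all $m$. If $u$ is its row indexed by $\bullet$, then $x^\circ=u\cdot\mathbf x$ for every $x$.

\emph{Suppose that $a=0$.} Then each $r_m$ lies on a coordinate axis. So the diagonal part of $\Theta$ satisfies the same congruences, and $\Theta$ is diagonal by uniqueness. Thus $x^\circ\in\Lambda x^\bullet$, and $H^\bullet$ is $\tau$-stable by Corollary~\ref{cor:local}. Both assertions follow.

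\emph{Suppose that $a\neq0$,} so that $p$ splits. By Corollary~\ref{cor:local} we may use a primitive pair with $d$ supported at $\fp$ and $d'=\tau d$. Put $[z,y]=\varprojlim P_m(z,\tau y)$. This is a symmetric $\Lambda$-bilinear form on $H_p$, for which $H_\fp$ and $H_\fpb$ are isotropic. The uniqueness in Proposition~\ref{prop:sprung} gives $\Col_d=[-,\mathbf d']$ and $\Col_{d'}=[-,\mathbf d]$. Put
\[
e_1=d^\bullet,\quad e_2=d^\circ,\quad e_1'=d'^\bullet,\quad e_2'=d'^\circ,\qquad\lambda_i=[-,e_i'],\quad\lambda_i'=[-,e_i].
\]
Corollary~\ref{cor:local}, applied with $\gamma$ and with $\gamma^{-1}$, gives isomorphisms $\lambda_i:H_\fp/\Lambda e_i\simeq\Lambda$ and $\lambda_i':H_\fpb/\Lambda e_i'\simeq\Lambda$.

Let $\cX_{ij}=\cX_\cF$ for $\cF=\Lambda e_i\oplus\Lambda e_j'$. Then $\cX_{11}=\cX$, $\cX_{22}\simeq\cX^\iota$ and $\cX_{12}=\Sel_\bullet(K_\infty,A)^\vee$. Put $H=H^1(K_{\Sigma_0}/K,T(\Lambda))$. Poitou--Tate duality gives exact sequences
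\begin{equation}\label{eq:PT}
H\xrightarrow{(\lambda_i,\lambda_j')}\Lambda^2\longrightarrow\cX_{ij}\longrightarrow\cX_{H_p}\longrightarrow0 .
\end{equation}

By Proposition~\ref{prop:local}, $[w\cdot\mathbf d,w\cdot\mathbf d']=0$ for all $w\in\Lambda^2$. So $[e_i,e_i']=0$ and $[e_1,e_2']=-[e_2,e_1']$. Call the latter element $g$. If $g=0$, then $\Lambda e_1=\Lambda e_2$ and $\Lambda e_1'=\Lambda e_2'$, so all $\cX_{ij}$ coincide and we are done. If $g\ne0$, the four elements form a basis of $H_p$ over the fraction field $\mathcal K$ of $\Lambda$. Expanding in this basis gives
\[
g\,[z,z]=2\left(\lambda_2(z)\lambda_1'(z)-\lambda_1(z)\lambda_2'(z)\right).
\]

For $z\in H$ we have $[z,z]=0$ by global reciprocity, because $H^1(K_{m,v},T)$ is torsion for $v\nmid p$. Hence $\lambda_2\lambda_1'=\lambda_1\lambda_2'$ as polynomial functions on $H\otimes\mathcal K$. As $\cX_{11}$ is torsion, $\lambda_1$ and $\lambda_1'$ are linearly independent there. By unique factorization, $(\lambda_2,\lambda_2')=\mu(\lambda_1,\lambda_1')$ on $H$ for some $\mu\in\mathcal K$. We have $\mu\neq0$, since $\cX_{22}$ is torsion. Localizing \eqref{eq:PT} at the height one primes now gives $\Char(\cX_{12})=\mu\Char(\cX_{11})$ and $\Char(\cX_{22})=\mu^2\Char(\cX_{11})$, which proves the formula.
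\end{proof}

\end{document}
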